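# On empty balls of critical 2-dimensional branching random walks with density-dependent branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles start from a Poisson field on $\mathbb Z^2$ and perform independent random walks. A site holding $k$ particles gains one at rate $b(k)$ and loses one at rate $b(k)$. Let $R_t$ be the radius of the largest empty ball centred at the origin. For independent branching, Révész conjectured and Zhang proved that $R_t/\sqrt t$ has a non-degenerate limit. We find the limit law of $R_t$ for interacting systems in which $b(k)$ grows like $k^\gamma$, $0<\gamma<2$. There are three phases, and the law found by Zhang is the middle one. All three follow from a universality theorem: at time $t$ the system behaves like an independent branching random walk with an effective branching rate $\varrho_t$, which we compute to leading order. For $b(k)=k^\gamma$ this rate is a constant times $(\log t)^{(\gamma-1)/(2-\gamma)}$.

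## 1. Introduction and Main results

### 1.1 Introduction

Let $p$ be a symmetric, irreducible, finitely supported probability on $\mathbb Z^2$ with covariance matrix $\sigma^2 I$. Let $b(0)=0$ and $b(k)>0$ for $k\ge1$. Write $\eta_t(x)$ for the number of particles at $x$ at time $t$. The variables $\eta_0(x)$ are i.i.d. Poisson with mean $\lambda>0$. Each particle jumps at rate one according to $p$. A site holding $k$ particles gains one particle at rate $b(k)$ and loses one at rate $b(k)$. Put
$$B(r):=\{x:|x|<r\},\qquad R_t:=\min\{|x|:\eta_t(x)>0\}.$$
If $b$ is linear, this is the critical binary branching random walk. Otherwise the system is still critical, but particles at the same site interact.

The study of $R_t$ goes back to Révész [14], who treated the branching Wiener process on the line and made conjectures for higher dimensions. Hu [11] obtained partial results. Xiong and Zhang studied super-Brownian motion [15] and branching random walks [16]. Zhang [17] then confirmed the planar conjecture: for independent branching in discrete time with finite variance, and under a moment condition on the steps,
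$$\lim_{t\to\infty}\mathbb P(R_t\ge r\sqrt t)=\exp\Big\{\int_{\mathbb R^2}\log \mathbb P_{\delta_x}(X_1(B(r))=0)\,dx\Big\},$$
where $X$ is a super-Brownian motion. The local structure of the independent system was described by Lalley and Zheng [12] and by Bai, Chen and Lin [1].

These works rest on the branching property, which reduces $\mathbb P(R_t\ge r)$ to a hitting probability for one family. For nonlinear $b$ there is no such reduction, and in general there are no closed moment equations. The interacting model was studied by Birkner [4]. Birkner and Sun [5] proved local extinction in low dimensions when only isolated particles branch. Comparison with a linear rate, as in [6], gives bounds but not limit laws.

Renormalization suggests that critical branching in the plane is universal. Dawson and Greven [8] and Baillon, Clément, Greven and den Hollander [2] studied interacting diffusions in the hierarchical mean-field limit, where a large class of branching rates is attracted to the linear one. To our knowledge, no corresponding theorem was known on $\mathbb Z^2$ for rates of power growth. We prove one, with the exact effective rate, and use it to solve the empty ball problem.

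### 1.2 Main results

We assume that one of the following holds.

* **(i)** $b$ is regularly varying with index $\gamma\in(0,1)$.
* **(ii)** $b(k)/k\to\varrho_\infty\in(0,\infty)$. In this case we put $\gamma=1$.
* **(iii)** $b$ is regularly varying with index $\gamma\in(1,2)$.

Let $D$, $P_s$ and $p_s$ be the generator, semigroup and transition function of the walk. Extend $b$ by linear interpolation and set
$$n(t):=\int_0^tp_{2s}(0)\,ds\sim\frac{\log t}{4\pi\sigma^2},\qquad M_t:=\min\{y>0:y^2=n(t)b(y)\}.$$
By Lemma 3.1 below, there is a unique $f\in C^2[0,\infty)$ with
$$(2-\gamma)ff''=\gamma f-zf',\qquad f(0)=0,\quad f'(0)>0,\quad f(z)\sim z^\gamma\ \ (z\to\infty).\tag{1.1}$$
The *effective branching rate* is
$$\varrho_t:=c_\gamma\,\frac{b(M_t)}{M_t},\qquad c_\gamma:=f'(0).$$
It tends to $0$, $\varrho_\infty$ and $\infty$ in the three cases.

**Theorem 1.1.** *In case* (i), *for every* $\theta>0$,
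$$\lim_{t\to\infty}\mathbb P\Big(\frac{\varrho_t}{4\pi\sigma^2}\log\frac{t}{R_t^2}\le\theta\Big)=e^{-\lambda/\theta}.$$
*In case* (ii), *for every* $r>0$,
$$\lim_{t\to\infty}\mathbb P(R_t\ge r\sqrt t)=\exp\Big\{\lambda\int_{\mathbb R^2}\log\mathbb P_{\delta_x}(X_1(B(r))=0)\,dx\Big\},$$
*where $X$ is the super-Brownian motion with motion generator $\frac{\sigma^2}2\Delta$ and branching mechanism $\varrho_\infty u^2$. In case* (iii), *for every* $r>0$,
$$\lim_{t\to\infty}\mathbb P(R_t\ge r\sqrt{\varrho_tt})=e^{-\lambda\pi r^2}.$$

**Remark 1.1.** If $b(k)=k^\gamma$, then $\varrho_t\sim c_\gamma\big(\log t/(4\pi\sigma^2)\big)^{(\gamma-1)/(2-\gamma)}$. For $\gamma<1$, the radius is $\sqrt t\exp\{-\Theta_t(\log t)^{(1-\gamma)/(2-\gamma)}\}$, where $\Theta_t$ has a Fréchet limit. For $\gamma>1$, it is of order $\sqrt t\,(\log t)^{(\gamma-1)/(4-2\gamma)}$. So among power laws Révész's scaling holds only for $\gamma=1$. We do not treat $\gamma=0$, $\gamma\ge2$, or rates of index one outside case (ii).

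The next result is the universality theorem.

**Theorem 1.2.** *Let $g=g_t:\mathbb Z^2\to[0,1)$ satisfy $\sum_xg(x)=O(1)$ and $\max g\le t^{-1+o(1)}$. Let $t'\in[t/2,t]$, and let $u$ solve $\partial_su=Du-\varrho_tu^2$ with $u_0=g$. Then, as $t\to\infty$,*
$$\mathbb E\prod_x(1-g(x))^{\eta_{t'}(x)}=\exp\Big\{-\lambda\sum_xu_{t'}(x)\Big\}+o(1).$$

**Remark 1.2.** The main term on the right is the exact value for the independent system with $b(k)=\varrho_tk$. In case (i), Theorem 1.2 and Lemma 4.2 show that the average density in the ball of radius $\sqrt t\,e^{-2\pi\sigma^2\theta/\varrho_t}$ converges in law to Feller's diffusion at time $\theta$, started from $\lambda$. This is a form of the diffusive clustering that Cox and Griffeath [7] found for the voter model.

As a by-product, we show that the site of a typical particle holds of order $M_t$ particles. For independent branching this is the order $\log t$ found in [12].

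**Theorem 1.3.** *We have $\mathbb E\,\eta_t(0)^2=O(M_t)$ and $\mathbb E\,b(\eta_t(0))=O(\varrho_t)$. Moreover,*
$$\lim_{\delta\to0}\limsup_{t\to\infty}M_t\,\mathbb E\Big[\frac{b(\eta_t(0))}{b(M_t)}+\Big(\frac{\eta_t(0)}{M_t}\Big)^{\gamma\wedge1};\ \eta_t(0)\le\delta M_t\Big]=0.$$

The main difficulty is to identify $\varrho_t$. Heuristically, the mean branching rate in a block evolves with the logarithm of the block size according to $\partial_\theta F=FF''$. This equation is the continuous form of the transformation in [2]. Dunlap and Gu [10] and Dunlap and Graham [9] obtained equations of this form for stochastic heat equations with logarithmically attenuated noise. Here there is no attenuation, and the noise coefficient is not Lipschitz at zero. Also $\lambda=o(M_t)$, so we need the slope of $F$ at its degenerate boundary. We do not prove local equilibrium. Instead we apply Itô's formula with a Feynman–Kac weight, and sum by parts in space and time so that all shifts fall on the weight.

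The paper is organised as follows. Section 2 contains the a priori estimates and proves Theorem 1.3. Section 3 proves Theorem 1.2. Section 4 deduces Theorem 1.1.

## 2. Proof of Theorem 1.3: Occupation of a Site

Throughout, $t$ is large and
$$n=n(t),\quad M=M_t,\quad \mu=b(M)/M=M/n,\quad\varrho=c_\gamma\mu,\quad\omega=e^{-(\log n)^2}.$$
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $t$. A quantity is *negligible* if it is $O(\omega^c)$ for some $c>0$. Thus $t^{-c}$ and $e^{-n^c}$ are negligible, and so is a power of $n$ times a negligible quantity.

Potter's bounds [3] state that, for each $\varepsilon>0$,
$$b(j)/b(k)\lesssim\max\{(j/k)^{\gamma-\varepsilon},(j/k)^{\gamma+\varepsilon}\},\qquad j,k\ge1.$$
We use them without comment. In particular $M=n^{1/(2-\gamma)+o(1)}$, and $M_v\asymp M$ for $\sqrt t\le v\le t$. Put $\gamma'=1$ in cases (i) and (ii), and fix $\gamma'\in(\gamma,2)$ in case (iii). Then $b(j)\lesssim b(k)(j/k)^{\gamma'}$ for $j\ge k\ge1$.

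We also use the local central limit theorem and the standard bounds [13]
$$p_s(x)\le p_s(0)\sim\frac1{2\pi\sigma^2s},\qquad\|p_{s+w}(\cdot+z)-p_s\|_j\lesssim\frac{|z|+\sqrt w}{\sqrt s}\|p_s\|_j\quad(s\ge1,\ j=1,2).\tag{2.1}$$
The function $q_s:=p_s^2/p_{2s}(0)$ is a probability vector, and $q_s\lesssim p_s$.

To construct the process, give each pair $(x,k)$ a birth clock and a death clock of rate $b(k)$, which act when $x$ holds exactly $k$ particles. For each $y$, add a clock of rate $p(y-x)$ which moves a particle from $x$ to $y$ when $x$ holds at least $k$ particles. Since $\gamma'<2$, finite systems do not explode and have all moments. The construction preserves order, and the infinite system is the increasing limit of finite ones. The identities below come from Dynkin's formula for finite systems. They pass to the limit because second moments are uniformly bounded (Lemma 2.1) and $b(k)=o(k^2)$.

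Let $(\mathcal F_v)$ be the natural filtration. For $0\le s\le v$, put
$$Y_s(v,x):=P_s\eta_{v-s}(x),\qquad h(v):=\mathbb E\,b(\eta_v(0)).$$
As $s$ decreases to $0$, $Y_s(v,x)$ is a martingale ending at $\eta_v(x)$. Births and deaths give it jumps of size at most $p_s(0)$, and quadratic variation $2B_s\,dn(s)$, where
$$B_s(v,x):=\sum_zq_s(z)\,b(\eta_{v-s}(x+z)).$$
The motion of particles contributes $\sum_z\eta_{v-s}(x+z)\Gamma p_s(z)\,ds$, where $\Gamma g(y):=\sum_zp(z)(g(y+z)-g(y))^2$. Differentiating $P_{\ell-s}(p_s^2)$ in $s$ gives
$$\int_0^\ell P_{\ell-s}\Gamma p_s\,ds=p_\ell-p_\ell^2.\tag{2.2}$$
The same computation of quadratic variation gives, for summable $g$,
$$\mathbb E\big(\langle\eta_v,g\rangle-\langle\eta_{v-\ell},P_\ell g\rangle\big)^2\le\lambda\|g\|_2^2+2\int_0^\ell\|P_wg\|_2^2\,h(v-w)\,dw,\tag{2.3}$$
$$\operatorname{Var}\langle\eta_v,g\rangle=\lambda\|g\|_2^2+2\int_0^v\|P_wg\|_2^2\,h(v-w)\,dw.\tag{2.4}$$

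Finally, let $u\ge0$ be summable with $\sup u<1$, and suppose $\partial_su=Du-\nu(s)u^2$. For a fixed final time $v$, set $Z_s:=\prod_y(1-u_s(y))^{\eta_{v-s}(y)}$. Applying the generator gives, for $s_0\le s_1\le v$,
$$\mathbb EZ_{s_0}-\mathbb EZ_{s_1}=\int_{s_0}^{s_1}\mathbb E\Big[Z_s\sum_y\frac{u_s(y)^2}{1-u_s(y)}\Big(b(\eta_{v-s}(y))-\nu(s)\eta_{v-s}(y)\Big)\Big]ds.\tag{2.5}$$

**Lemma 2.1.** *Let $0\le\ell\le v\le t$. In cases* (ii) *and* (iii), *$h(v)\lesssim\mu$ and $\mathbb E\eta_v(0)^2\lesssim M$. In case* (i), *$h(v)\lesssim1$, $\mathbb E\eta_v(0)^2\lesssim n$, and for some $c>0$,*
$$\mathbb E\exp\{cY_\ell(v,0)/H\}\lesssim1,\qquad H:=1+\int_\ell^tp_s(0)\,ds.\tag{2.6}$$

*Proof.* Let $h^*=\sup_{v\le t}h(v)$. By (2.4), $\mathbb E\eta_v(0)^2\le\lambda^2+\lambda+2nh^*$. In cases (ii) and (iii) we have $b(k)\le C\mu k+\mu k^2/(4M)$. Since $\mu n=M$, this gives $h^*\le C'\mu+h^*/2$. For finite systems $h^*$ is finite, and the same computation applies with suprema over sites. Hence $h^*\lesssim\mu$.

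In case (i), $b(k)\le C_bk$ with $C_b\ge1$, which gives the two moment bounds. Put $w_s=A(s)p_{\ell+s}$, where $1/A(s)=2C_bH-C_b\int_\ell^{\ell+s}p_a(0)\,da$. Then $\partial_sw\ge Dw+C_bw^2$. By the calculation behind (2.5), $\prod_y(1+w_s(y))^{\eta_{v-\ell-s}(y)}$ is a supermartingale as $s$ decreases. Its initial mean is $e^{\lambda A(v-\ell)}\le e^\lambda$. This proves (2.6). ∎

Splitting according to whether $\eta_v(x)\le A$ gives, for $0\le X\le1$,
$$\mathbb E\big[X\,(b(\eta_v(x))+\eta_v(x))\big]\lesssim A^2\,\mathbb EX+A^{\gamma'-2}\,\mathbb E\eta_v(x)^2.\tag{2.7}$$
So the left side is negligible whenever $\mathbb EX$ is.

The next lemma bounds the branching rate from below, for an arbitrary initial configuration.

**Lemma 2.2.** *There is $\kappa>0$ such that the following holds for $t^{1/4}\le\ell\le t$ and every $\eta$ with $m:=P_\ell\eta(0)<\infty$. In case* (i),
$$\mathbb E_\eta\,b(\eta_\ell(0))\ge\kappa\mu\,m\,\mathbf 1_{\{m\le M\}}.$$
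*In cases* (ii) *and* (iii), *for each $\varepsilon>0$ there is $\delta>0$ such that, for large $t$,*
$$\mathbb E_\eta\min(\eta_\ell(0),\delta M)\le\varepsilon m+\langle\eta,\mathsf e_\ell\rangle,\tag{2.8}$$
*where $\mathsf e_\ell\ge0$ does not depend on $\eta$ and $\|\mathsf e_\ell\|_1$ is negligible. Moreover, with $\mathsf e_\ell$ chosen for $\varepsilon=1/2$,*
$$\mathbb E_\eta\,b(\eta_\ell(0))\ge\kappa\mu\,(m-2\langle\eta,\mathsf e_\ell\rangle).$$

*Proof.* Write $Y_s=Y_s(\ell,0)$ and $B_s=B_s(\ell,0)$. Note that $\mathbb E_\eta Y_s=m$.

Consider case (i). For large $A$, take a concave $C^2$ function $\varphi$ with $\varphi(y)=y$ on $[0,AM]$, constant on $[2AM,\infty)$, and with $|\varphi''|\lesssim1/(AM)$. Births and deaths contribute to the drift of $\varphi(Y_s)$ only when $Y_s\ge AM-1$. Since $b(k)\lesssim b(M)(1+k/M)$ and $q_s\lesssim p_s$, we then have $B_s\lesssim\mu Y_s$. Using (2.2) for the motion, we get, for $m\le M$,
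$$\mathbb E_\eta\varphi(\eta_\ell(0))\ge m-\frac{C}{AM}(\mu n+1)m\ge\frac m2,$$
if $A$ is large enough. As $b(k)\gtrsim\mu\min(k,M)\gtrsim\mu\varphi(k)/A$, the claim follows.

Now consider cases (ii) and (iii). Let $\underline b(y)=\inf\{b(k)/k:k\ge y\vee1\}$. This function is positive and non-decreasing, and it is comparable to $b(y)/y$ for $y\ge1$. Put $a=\delta_1M$ and $N=\int_0^ady/\underline b(y)$. By Karamata's theorem, $N\lesssim\delta_1^{2-\gamma}n$ for large $t$. Define $\varphi$ by
$$\varphi(0)=0,\qquad\varphi'(0)=1,\qquad\varphi''(y)=-\frac{\mathbf 1_{\{y\le a\}}}{N\underline b(y)}.$$
Then $\varphi$ is concave and $0\le\varphi(y)\le y$. The motion only decreases $\mathbb E_\eta\varphi(Y_s)$, so
$$m\ge\int_{\ell^{1/4}}^{\ell^{1/2}}\mathbb E_\eta\Big[\frac{B_s}{N\underline b(Y_s+1)};\ Y_s\le a-1\Big]dn(s).\tag{2.9}$$

Put $Y'_s=\sum_zq_s(z)\eta_{\ell-s}(z)$ and $T_s=\sum_{|z|>R\sqrt s}p_s(z)\eta_{\ell-s}(z)$. By the local central limit theorem, $Y_s\le C_RY_s'+T_s$. Keeping only the sites with at least $Y_s'/2$ particles shows that $B_s\ge\frac12Y'_s\,\underline b(Y'_s/2)$. Hence either $Y_s\le2T_s$, or $B_s\ge c_RY_s\,\underline b(Y_s+1)$.

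By (2.1), $\mathbb E_\eta T_s\le CR^{-2}m+\langle\eta,\mathsf e_{\ell,s}\rangle$ with $\|\mathsf e_{\ell,s}\|_1\lesssim\sqrt{s/\ell}$. The range of integration in (2.9) has $dn$-measure of order $n$. So the $dn$-average of $\mathbb E_\eta[Y_s;Y_s\le a-1]$ over that range is at most
$$(C'_R\delta_1^{2-\gamma}+CR^{-2})m+\langle\eta,\mathsf e_\ell\rangle.$$
By Jensen's inequality, for each $s$,
$$\mathbb E_\eta\min(\eta_\ell(0),\delta M)\le\mathbb E_\eta[Y_s;Y_s\le a-1]+\frac{\delta M}{a-1}m.$$
Choosing $R$, then $\delta_1$, then $\delta$ proves (2.8). The last claim follows because $b(k)\ge c_\delta\mu\,(k-\min(k,\delta M))$. ∎

**Lemma 2.3.** *Let $\sqrt t\le s_0\le s_1\le t/2$, and take $v=t$ in the definition of $Z$. Suppose that $\partial_su=Du-\kappa\mu u^2$ on $[s_0,s_1]$, with $\|u_{s_0}\|_1\le n^C$ and $\|u_{s_0}\|_\infty\le n^C/s_0$. Then, up to a negligible error,*
$$\mathbb EZ_{s_0}\ge\mathbb EZ_{s_1}-\Xi.$$
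*Here $\Xi=0$ in cases* (ii) *and* (iii). *In case* (i), *with $m_s(y):=Y_{\omega s}(t-s,y)$,*
$$\Xi=2\kappa\mu\int_{s_0}^{s_1}\sum_yu_s(y)^2\,\mathbb E\big[e^{-\langle m_s,u_s\rangle}m_s(y);\ m_s(y)>M\big]ds.$$

*Proof.* Since $u_s\le P_{s-s_0}u_{s_0}$, we have $\|u_s\|_\infty\lesssim n^C/s$. Put $\tilde u=-\log(1-u)\in[u,2u]$ and $Z'_s=e^{-\langle m_s,\tilde u_s\rangle}$. By (2.3) with $\ell=\omega s$, $\mathbb E|Z_s-Z'_s|$ is negligible. Also $\kappa\mu\int\|u_s\|_2^2\,ds\le n^C$. So, by (2.7), we may replace $Z_s$ by $Z_s'$ in the integral in (2.5). Now condition on $\mathcal F_{t-s-\omega s}$ and apply Lemma 2.2. ∎

For a solution $u$, write $U(s)=\sum_xu_s(x)$ and $J(s)=\sum_x|x|^2u_s(x)$.

**Lemma 2.4.** *Let $u\ge0$ solve $\partial_su=Du-\nu u^2$ for $s\ge s_0\ge1$, with $\nu>0$ constant. Suppose $U(s_0)\le U_0$ and $J(s_0)\le s_0U_0$. Then $J(s)\lesssim sU_0$. If $\log(s/s_0)\ge C\log(2+\nu U_0)$ for a suitable constant $C$, then*
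$$U(s)+\frac{J(s)}s\lesssim\frac1{\nu\log(s/s_0)}.$$

*Proof.* Let $V$ solve $sV'=-\min(V/2,c\nu V^2)$ with $V(s_0)=2U_0$. Then $\sqrt sV(s)$ is non-decreasing. We have $J'\le2\sigma^2U$, so $J(s)\lesssim sV(s)$ as long as $U\le V$.

Suppose $U(s)=V(s)$ for the first time. Then half of the mass of $u_s$ lies in a ball of radius $C\sqrt s$. By Cauchy–Schwarz, $sU'\le-c_1\nu V^2$. For $c<c_1$ this is less than $sV'$, a contradiction. So $U\le V$ always, and it remains to solve the equation for $V$. ∎

**Proof of Theorem 1.3.** In cases (ii) and (iii), use Lemma 2.1, inequality (2.8) with $\ell=t$, and the bound $b(k)\lesssim\mu k$ for $k\le M$.

In case (i), put $L=\sqrt{b(M)}$, which is at least a positive power of $n$. Apply Lemma 2.3 with $s_0=\sqrt t$ and $u_{s_0}=p_{s_0}/L$. Let $s_1$ be the minimum of $t/2$ and the first time at which $U=1/M$. Lemma 2.4 gives $J(s)\lesssim s$ and $U(s_1)\lesssim1/(\mu n)=1/M$. Hence $1-\mathbb EZ_{s_1}\lesssim1/M$.

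To bound $\Xi$, let $\bar m_s=\langle m_s,u_s\rangle/U(s)$. If $m_s(y)>M$, then either $\bar m_s\ge M/2$ or $m_s(y)-\bar m_s\ge m_s(y)/2$. So the expectation in $\Xi$ is at most
$$\lambda e^{-MU(s)/2}+\frac4M\,\mathbb E(m_s(y)-\bar m_s)^2.$$
By (2.1), (2.4) and $h\lesssim1$,
$$\mathbb E(m_s(y)-m_s(x))^2\lesssim\log\Big(2+\frac{|x-y|^2}{\omega s}\Big)\lesssim(\log n)^2+\frac{\omega|x-y|^2}s.$$
Average over $x$ with weights $u_s(x)/U(s)$, and sum over $y$ against $u_s(y)^2$. The last term has a negligible total contribution, because $J(s)\lesssim s$, $U(s)\ge1/M$ and $\|u_s\|_\infty\lesssim1/s$. Since $\kappa\mu\|u_s\|_2^2=-U'(s)$, we obtain
$$\Xi\lesssim\int_0^\infty e^{-MU/2}\,dU+\frac{(\log n)^2}{LM}\lesssim\frac1M.$$
Therefore, by Jensen's inequality,
$$\mathbb E\min(1,\eta_t(0)/L)\le\mathbb E\min(1,Y_{s_0}(t,0)/L)\lesssim1-\mathbb EZ_{s_0}\lesssim1/M.$$

For $\delta\le1$ and integers $k\le\delta M$, we have
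$$\frac{b(k)}{b(M)}+\Big(\frac kM\Big)^\gamma\lesssim(\delta^{\gamma/2}+o(1))\min(1,k/L).$$
This proves the last assertion of the theorem. Taking $\delta=1$, and using $b(k)\lesssim\mu k$ for $k\ge M$, gives $h(t)\lesssim\mu$. The same bound then holds at all times in $[\sqrt t,t]$. Together with $h\lesssim1$ and (2.4), it gives $\mathbb E\eta_t(0)^2\lesssim\mu n=M$. ∎

We record the form in which the theorem is used. Put
$$\xi(v,x):=\eta_v(x)/M,\qquad\beta(v,x):=b(\eta_v(x))/b(M).$$
Since $M_v\asymp M$, uniformly in $v\in[\sqrt t,t]$ we have
$$\mathbb E[\beta+\xi+\xi^2]\lesssim\frac1M,\qquad\lim_{\delta\to0}\limsup_{t\to\infty}M\,\mathbb E\big[\beta+\xi^\gamma+\xi;\ \xi\notin[\delta,1/\delta]\big]=0.\tag{2.10}$$
For large $\xi$ we used $\beta\lesssim\xi^{\gamma'}$. On $[\delta,1/\delta]$, the uniform convergence theorem for regularly varying functions applies, and $\mathbb P(\xi\ge\delta)\le\lambda/(\delta M)$. Hence
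$$\mathbb E|\beta-\xi^\gamma|=o(1/M).\tag{2.11}$$

## 3. Proof of Theorem 1.2: Effective Branching Rate

**Lemma 3.1.** *Problem* (1.1) *has a unique solution. The function $f''$ lies between $0$ and $(\gamma-1)/(2-\gamma)$, and $f'''$ is bounded. Moreover, $f(z)\le z^\gamma$ if $\gamma\le1$, and $f(z)\ge z^\gamma$ if $\gamma\ge1$.*

*Proof.* With $\alpha=zf'/f$, the equation reads $f''=(\gamma-\alpha)/(2-\gamma)$. Suppose first that $f'(0)=1$. Then
$$f'(z)=1+\int_0^zf''(y)\,dy,\qquad\frac{f(z)}z=1+\int_0^z\Big(1-\frac yz\Big)f''(y)\,dy.$$
So the equation is a contraction for $f''$ on a short interval. It has a unique local solution, and $\alpha$ is $C^1$. For $\gamma=1$ the solution is $f(z)=z$. For $\gamma\ne1$,
$$z\alpha'=\alpha(1-\alpha)+\frac{z^2}{f}\,\frac{\gamma-\alpha}{2-\gamma}.$$
We have $\alpha(0)=1$, and $\alpha'(0)$ has the sign of $\gamma-1$. The vector field points inwards at $\alpha=1$ and at $\alpha=\gamma$. Thus $\alpha$ stays between these values, and the solution is global.

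For $z\ge1$ we get $z^2/f\gtrsim z^{\gamma_*}$, where $\gamma_*=2-\max(\gamma,1)>0$. Comparison with $Kz^{-\gamma_*}$ then gives $|\alpha-\gamma|=O(z^{-\gamma_*})$. Since $(\log(f/z^\gamma))'=(\alpha-\gamma)/z$, the ratio $f/z^\gamma$ is monotone and has a limit in $(0,\infty)$. The displayed equation now shows that $\alpha'$, and hence $f'''$, is bounded.

Finally, $f\mapsto A^{-2}f(A\,\cdot)$ preserves the equation. It multiplies $f'(0)$ by $A^{-1}$ and the limit by $A^{\gamma-2}$. Exactly one $A$ gives the limit $1$. ∎

The function $F(\theta,y):=\theta^{\gamma/(2-\gamma)}f(y\theta^{-1/(2-\gamma)})$ solves $\partial_\theta F=FF''$, where primes denote derivatives in $y$. Also $F(\theta,y)\to y^\gamma$ locally uniformly as $\theta\to0$.

The following replacement estimate is the main step.

**Proposition 3.2.** *Let $\log\tau\sim\log t$ and $\tau\le T\le t-\tau$. Let $G$ be $\mathcal F_T$-measurable with $0\le G\le1$. Then, uniformly in $T$, $G$ and $x_0$,*
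$$\mathbb E\Big[\frac G\tau\int_T^{T+\tau}\sum_xp_\tau(x-x_0)\big(b(\eta_v(x))-\varrho\,\eta_v(x)\big)\,dv\Big]=o(\mu).$$

*Proof.* We may take $x_0=0$. Put $\ell=\tau/n$ and, for a random field $X$,
$$\mathcal E[X]:=\mathbb E\Big[\frac G\tau\int_{T+\ell}^{T+\tau}\sum_xp_\tau(x)X(v,x)\,dv\Big].$$
By (2.10), the interval $[T,T+\ell]$ contributes $o(\mu)$. So it suffices to prove
$$\mathcal E[\beta]=c_\gamma\,\mathcal E[\xi]+o(1/M).\tag{3.1}$$

Fix $a\in[1/2,1]$, $\theta_0\in(0,1)$ and $\zeta\in(0,1/2)$. The function
$$\Phi(\theta,y):=aF(a\theta+\theta_0,y),\qquad0\le\theta\le1,$$
also solves $\partial_\theta\Phi=\Phi\Phi''$, and $\Phi''$ and $\Phi'''$ are bounded. In Steps 1–3, constants may depend on $a$ and $\theta_0$, but not on $\zeta$.

*Step 1: Itô's formula.* Let $s_1=t^\zeta$. For each $(v,x)$ and $s\in[s_1,\ell]$, set
$$\vartheta_s=\frac{n(s)}n,\qquad y_s=\frac{Y_s(v,x)}M,\qquad\hat B_s=\sum_zq_s(z)\beta(v-s,x+z),$$
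$$W_s=\exp\Big\{\int_s^\ell\Phi''(\vartheta_w,y_w)\,d\vartheta_w\Big\},\qquad H_s=W_s\,\Phi''(\vartheta_s,y_s).$$
Both $W$ and $H$ are bounded. Because $M^2=nb(M)$, births and deaths give $y_s$ the quadratic variation $2\hat B_s\,d\vartheta_s$.

Apply Itô's formula to $W_s\Phi(\vartheta_s,y_s)$ as $s$ decreases. The term from $\partial_\theta\Phi$ cancels the term from $dW$. Thus
$$W_{s_1}\Phi(\vartheta_{s_1},y_{s_1})-\Phi(\vartheta_\ell,y_\ell)=\int_{s_1}^\ell H_s\hat B_s\,d\vartheta_s+\mathcal M+\mathcal R,$$
where $\mathbb E[\mathcal M\mid\mathcal F_{v-\ell}]=0$. The remainder $\mathcal R$ comes from third-order Taylor terms and from the motion. Since $p_s(0)\lesssim1/s$ and $\|\Gamma p_s\|_1\lesssim1/s^2$, we have $\mathbb E|\mathcal R|\lesssim1/s_1$.

Now use $W_{s_1}=1+\int_{s_1}^\ell H_s\,d\vartheta_s$. As $G$ is $\mathcal F_{v-\ell}$-measurable, we obtain
$$\mathcal E[\beta]=\mathcal E[\Phi(\vartheta_\ell,y_\ell)]+\mathcal E\big[W_{s_1}(\beta-\Phi(\vartheta_{s_1},y_{s_1}))\big]-\int_{s_1}^\ell\mathcal E[H_s(\beta-\hat B_s)]\,d\vartheta_s+o(1/M).\tag{3.2}$$

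*Step 2: the integral in* (3.2) *is $o(1/M)$.* In $\mathcal E[H_s\hat B_s]$, change variables from $(v,x)$ to $(v-s,x+z)$. This moves the time interval by $s\le\ell$ and the kernel $p_\tau$ by $z$. By (2.1) and (2.10), these two changes cost $O(\sqrt{\ell/\tau}/M)$. What remains of $\mathcal E[H_s(\beta-\hat B_s)]$ is bounded by an average over $(v,x)$ of
$$\sum_zq_s(z)\,\mathbb E\big[\beta(v,x)\,|\Delta_z|\big],\qquad\Delta_z:=H_s(v+s,x-z)-H_s(v,x).$$

For $w\in[s,\ell]$, write
$$Y_w(v+s,x-z)-Y_w(v,x)=\big[Y_w(v+s,x-z)-Y_{w+s}(v+s,x-z)\big]+\langle\eta_{v-w},g\rangle,$$
where $g=p_{w+s}(\cdot-x+z)-p_w(\cdot-x)$. By (2.3), the bracket has second moment $O(\mu)$. The function $g$ has sum zero, and (2.1) gives $\|P_{w'}g\|_2^2\lesssim(s+|z|^2)/(w+w')^2$. So, by (2.4), the last term has second moment $O(\mu(1+|z|^2/s))$. Here we used $h\lesssim\mu$ on $[\sqrt t,t]$. Earlier times contribute negligibly to (2.4), because $v-w\ge T\ge t^{3/4}$.

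The variable $H_s$ is a Lipschitz function of $y_s$ and of the path $(y_w)$ in $L^1(d\vartheta)$. By Minkowski's inequality,
$$\mathbb E\Delta_z^2\lesssim\frac{\mu}{M^2}\Big(1+\frac{|z|^2}s\Big)=\frac1{nM}\Big(1+\frac{|z|^2}s\Big).$$
Since $\Delta_z$ is bounded, $\mathbb P(\xi\ge\delta)\le\lambda/(\delta M)$ and $\sum_zq_s(z)|z|^2\lesssim s$, Cauchy–Schwarz gives
$$\sum_zq_s(z)\,\mathbb E[\beta|\Delta_z|]\lesssim\mathbb E\big[\beta;\ \xi\notin[\delta,1/\delta]\big]+\frac{C_\delta}{M\sqrt n}.$$
By (2.10) this is $o(1/M)$, uniformly in $s$.

*Step 3: the other two terms.* We have $\vartheta_\ell\to1$, and (2.4) gives $\mathbb Ey_\ell^2=o(1/M)$. Also
$$|\Phi(\vartheta_\ell,y)-\Phi'(1,0)y|\lesssim y^2+(1-\vartheta_\ell)y,\qquad\mathcal E[y_\ell]=\mathcal E[\xi].$$
Hence $\mathcal E[\Phi(\vartheta_\ell,y_\ell)]=\Phi'(1,0)\,\mathcal E[\xi]+o(1/M)$.

Next, $\vartheta_{s_1}\to\zeta$ and $\mathbb E[\xi\mid\mathcal F_{v-s_1}]=y_{s_1}$. By (2.3), $\mathbb E(\xi-y_{s_1})^2\lesssim(\zeta+o(1))/M$. The weight $W_{s_1}$ is $\mathcal F_{v-s_1}$-measurable, $\Phi''$ is bounded, and $|\partial_\theta\Phi|\lesssim y+y^2$. So replacing $\Phi(\vartheta_{s_1},y_{s_1})$ by $\Phi(0,\xi)$ in (3.2) costs $O(\zeta+o(1))/M$. By (2.11), we may also replace $\beta$ by $\xi^\gamma$ in that term. Altogether,
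$$M\mathcal E[\beta]=a(a+\theta_0)^{\frac{\gamma-1}{2-\gamma}}c_\gamma\,M\mathcal E[\xi]+M\mathcal E\big[W_{s_1}(\xi^\gamma-aF(\theta_0,\xi))\big]+O(\zeta)+o(1).\tag{3.3}$$

*Step 4: conclusion.* We let $t\to\infty$, then $\zeta\to0$, then $\theta_0\to0$. Note that $0\le M\mathcal E[\xi]\le\lambda$.

If $\gamma\le1$, take $a=1$. Then $W\le1$ and $0\le\xi^\gamma-F(\theta_0,\xi)\le\xi^\gamma$. By (2.10) and the locally uniform convergence of $F$, the second term of (3.3) tends to $0$. This gives (3.1).

If $\gamma>1$, the choice $a=1$ makes the second term non-positive, which gives the upper bound in (3.1). For the lower bound take $a<1$. Since $f(z)\sim z^\gamma$, there are constants $K_a$ and $C_a$ with
$$aF(\theta_0,\xi)-\xi^\gamma\le C_a\,\theta_0^{\frac{\gamma-1}{2-\gamma}}\,\xi\,\mathbf 1\{\xi\le K_a\theta_0^{1/(2-\gamma)}\}.$$
The bound on $f''$ in Lemma 3.1 gives $W\le(2/\theta_0)^{(\gamma-1)/(2-\gamma)}$. The powers of $\theta_0$ cancel. So the second term of (3.3) is at least
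$$-C'_a\sup_vM\,\mathbb E\big[\xi;\ \xi\le K_a\theta_0^{1/(2-\gamma)}\big],$$
which tends to $0$ by (2.10). Letting $a\to1$ completes the proof. ∎

**Proof of Theorem 1.2.** Use (2.5) on $[0,t']$, with final time $t'$ and $\nu=\varrho$. Since $\mathbb EZ_{t'}=e^{-\lambda U(t')}$, we must show that the integral there tends to $0$.

Put $s_*=\min(t,1/\|g\|_\infty)$, $\tau=\omega s_*$ and $\tau'=\sqrt\omega\,s_*$. Then $\log\tau\sim\log t$ and $\|u_s\|_\infty\lesssim1/(s+s_*)$. Any time interval of length $O(\tau')$ contributes negligibly to the integral. So it suffices to consider the blocks $[T,T+\tau]$ with $T\in\tau\mathbb N$, $T\ge\tau$ and $T+\tau\le t'-\tau'$.

By Duhamel's formula, for $w\le\tau'$,
$$\|u_{s+w}-P_wu_s\|_1\le\varrho\,\tau'\|g\|_\infty\|g\|_1,$$
which is negligible. Take first $w=\tau'$. With (2.1), this shows that for $s\ge\tau'$ and $w\le\tau$, both
$$\sum_zp_w(z)\|u_s(\cdot+z)-u_s\|_1\qquad\text{and}\qquad\|u_{s+w}-u_s\|_1$$
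are negligible. By (2.3), $\mathbb E|Z_{t'-v}-Z_{t'-T}|$ is then negligible for $v\in[T,T+\tau]$.

On each block we may therefore replace $u^2/(1-u)$ by $P_\tau(u_{t'-T}^2)$. By (2.7), we may also replace $Z$ by the $\mathcal F_T$-measurable variable $Z_{t'-T}$. The total error is negligible, because $\int_0^t\|u_s\|_\infty\,ds\lesssim n$.

By Proposition 3.2, each block now contributes $o(\mu)\,\tau\|u_{t'-T}\|_2^2$. Since $\varrho\int_0^{t'}\|u_s\|_2^2\,ds\le\|g\|_1=O(1)$, the sum over all blocks is $o(1)$. ∎

## 4. Proof of Theorem 1.1: Empty Ball

In this section $\rho$ denotes the radius of the ball, and the final time in $Z$ is $t$. For $g$ supported in $B(\rho)$ with values in $[0,1)$,
$$\mathbb P(R_t\ge\rho)\le\mathbb E\prod_x(1-g(x))^{\eta_t(x)}.\tag{4.1}$$
For $\delta\in(0,1/2)$ and $u_0=(1-\delta)\mathbf 1_{B(\rho)}$,
$$\mathbb P(R_t\ge\rho)\ge\mathbb EZ_0-\delta.\tag{4.2}$$
Theorem 1.2 applies directly to (4.1). In (4.2) the mass of $u_0$ is large, so we first reduce it using lower bounds on the branching rate.

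Fix a smooth, positive, non-increasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi(z)=z^{-6}$ for $z\ge2$.

**Lemma 4.1.** *There is a constant $K$ with the following property. If $0<\varepsilon\le1$, $u\ge0$ is bounded, $\partial_su\le Du-\varepsilon u^2$ and $u_0\le\mathbf 1_{B(\rho)}$, then*
$$u_s(x)\le\frac{K}{\varepsilon(s+K)}\,\chi\Big(\frac{|x|-\rho}{\sqrt{s+K}}\Big).$$

*Proof.* Replace $|x|$ on the right by $x\cdot e$, for a unit vector $e$. The resulting function dominates $u_0$ at time $0$. If $\sqrt K$ exceeds the range of $p$, it is a supersolution provided that
$$-\chi(z)-\tfrac z2\chi'(z)-C\sup_{|z'-z|\le1}|\chi''(z')|+K\chi(z)^2\ge0.$$
For large $z$, the first three terms sum to $2z^{-6}-O(z^{-8})>0$. For the remaining $z$, take $K$ large. Now apply the comparison principle and optimize over $e$. ∎

### Case 1: $0<\gamma<1$

Here $1/\varrho=n^{(1-\gamma)/(2-\gamma)+o(1)}$, so $\log n\ll1/\varrho\ll n$.

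**Lemma 4.2.** *Let $\varrho\log(t/s_*)/(4\pi\sigma^2)\to\theta'>0$ and $t'\in[t/2,t]$. Let $u\ge0$ solve $\partial_su=Du-\varrho u^2$, with $U(0)\lesssim1$, $J(0)\lesssim s_*$ and $\|u_0\|_\infty\le n^C/s_*$. Then*
$$U(t')=\frac{U(0)}{1+\theta'U(0)}+o(1).$$

*Proof.* We have $\|u_s\|_\infty\lesssim\min(n^C/s_*,1/s)$. So the mass lost before time $ns_*$ is $O(\varrho\log n)=o(1)$.

For $s\ge ns_*$, put $s'=\varrho s\ge s_*$ and write
$$u_s=P_{s-s'}u_{s'}-\varrho\int_{s'}^sP_{s-w}(u_w^2)\,dw.$$
The last term has $\ell^2$ norm $O(\varrho/\sqrt{s'})=O(\sqrt{\varrho/s})$. Since $J(s')\lesssim s'$, (2.1) gives
$$\|P_{s-s'}u_{s'}-U(s')p_s\|_2\lesssim\sqrt{s'}/s=\sqrt{\varrho/s}.$$
Also $U(s')-U(s)\lesssim\varrho\log(1/\varrho)$. Hence $U'(s)=-\varrho\,(U(s)^2+o(1))\,p_{2s}(0)$. Integrate this in the time variable $\varrho\,n(s)$. ∎

Let $\rho^2=t\,e^{-4\pi\sigma^2\theta/\varrho}$, so that the event in Theorem 1.1 is $\{R_t\ge\rho\}$. Take $g=A\mathbf 1_{B(\rho)}/|B(\rho)|$ in (4.1). Theorem 1.2 and Lemma 4.2 with $s_*=\rho^2$ give
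$$\limsup_{t\to\infty}\mathbb P(R_t\ge\rho)\le e^{-\lambda A/(1+A\theta)}.$$
Letting $A\to\infty$ proves the upper bound.

For the lower bound, take $\delta<\theta$ in (4.2), and put $s_*=\rho^2e^{4\pi\sigma^2\delta/\varrho}$. Let $u$ evolve in three stages.

On $[0,\rho^2]$, take $\nu=cn^{-3}$, with $c$ so small that $b(k)\ge\nu k$ for $k\le n^3$. By (2.6), $\mathbb E[\eta_v(0);\eta_v(0)>n^3]\le e^{-c'n^2}$, which is smaller than any power of $t$. So (2.5) gives $\mathbb EZ_0\ge\mathbb EZ_{\rho^2}-o(1)$. By Lemma 4.1, the quantities $U(\rho^2)$, $J(\rho^2)/\rho^2$ and $\rho^2\|u_{\rho^2}\|_\infty$ are all $O(n^3)$.

On $[\rho^2,s_*]$, take $\nu=\kappa\mu$ and apply Lemma 2.3. For $\ell=\omega s$, the quantity $H$ in (2.6) satisfies
$$H\lesssim1/\varrho+(\log n)^2\le Mn^{-c},$$
because $M\varrho\asymp b(M)$ is at least a positive power of $n$. Hence $\mathbb E[m_s(y);m_s(y)>M]$ is negligible, and so is $\Xi$. Lemma 2.4 gives $U(s_*)+J(s_*)/s_*\lesssim1/\delta$. Also $\|u_{s_*}\|_\infty\lesssim n^3/s_*$.

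On $[s_*,t]$, take $\nu=\varrho$. Theorem 1.2 and Lemma 4.2, applied with $g=u_{s_*}$ and $t'=t-s_*$, give $\liminf\mathbb EZ_{s_*}\ge e^{-\lambda/(\theta-\delta)}$.

Thus $\liminf\mathbb P(R_t\ge\rho)\ge e^{-\lambda/(\theta-\delta)}-\delta$. Letting $\delta\to0$ finishes this case.

### Case 2: $\gamma=1$

Let $v^\psi$ solve $\partial_sv=\frac{\sigma^2}2\Delta v-\varrho_\infty v^2$ on $\mathbb R^2$ with $v_0=\psi$. Suppose $\psi\ge0$ is bounded, almost everywhere continuous, and $O(|x|^{-6})$ at infinity. Take $g(x)=t^{-1}\psi(x/\sqrt t)$ in Theorem 1.2. Duhamel's formula, the local central limit theorem and Gronwall's lemma give $U(st)\to\int v^\psi_s$.

By the log-Laplace equation of $X$,
$$\Lambda(r,s):=\sup_A\int v_s^{A\mathbf 1_{B(r)}}=-\int\log\mathbb P_{\delta_x}(X_s(B(r))=0)\,dx.$$
This is finite by Lemma 4.1. Since $v_s\le1/(\varrho_\infty s)$, the function $\Lambda(r,s)$ is non-increasing in $s$, while $s\Lambda(r,s)$ is non-decreasing. So $\Lambda$ is continuous in $s$. By scaling, $\Lambda(r,s)=\Lambda(r/\sqrt s,1)$, so it is jointly continuous.

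Let $\rho=r\sqrt t$. Taking $g=At^{-1}\mathbf 1_{B(\rho)}$ in (4.1) and letting $A\to\infty$ gives $\limsup\mathbb P(R_t\ge\rho)\le e^{-\lambda\Lambda(r,1)}$.

For the lower bound, choose $c_0\in(0,1]$ with $b(k)\ge c_0k$ for all $k$, and take $\nu=c_0$ on $[0,\delta t]$. Then (2.5) gives $\mathbb EZ_0\ge\mathbb EZ_{\delta t}$. By Lemma 4.1,
$$u_{\delta t}(x)\le t^{-1}\psi_\delta(x/\sqrt t),\qquad\psi_\delta(x):=\frac K{c_0\delta}\,\chi\Big(\frac{|x|-r}{\sqrt{2\delta}}\Big).$$
Theorem 1.2 therefore gives $\liminf\mathbb EZ_{\delta t}\ge\exp\{-\lambda\int v^{\psi_\delta}_{1-\delta}\}$. The map $\psi\mapsto v^\psi$ is subadditive, so for every $\varepsilon>0$,
$$\int v_{1-\delta}^{\psi_\delta}\le\Lambda(r+\varepsilon,1-\delta)+\int_{|x|\ge r+\varepsilon}\psi_\delta.$$
The last integral tends to $0$ with $\delta$. Letting $\delta\to0$ and then $\varepsilon\to0$ finishes this case.

### Case 3: $1<\gamma<2$

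Let $\rho=r\sqrt{\varrho t}$, and take $g=A(\varrho t)^{-1}\mathbf 1_{B(\rho)}$ in (4.1). The function $P_sg/(1+\varrho s\|g\|_\infty)$ is a subsolution of the equation in Theorem 1.2. Hence
$$U(t)\ge\frac{A}{1+A}\,\pi r^2+o(1).$$
Letting $A\to\infty$ gives $\limsup\mathbb P(R_t\ge\rho)\le e^{-\lambda\pi r^2}$.

For the lower bound, choose $c_0$ as in Case 2. In (4.2), take
$$\nu=c_0\ \text{ on }[0,t/n],\qquad\nu=\kappa\mu\ \text{ on }[t/n,\delta t],\qquad\nu=\varrho\ \text{ on }[\delta t,t].$$
For large $t$ all three rates are at least $c_0$, so Lemma 4.1 applies on the whole of $[0,t]$. It shows that the mass of $u_s$ outside $B':=B(\rho+\varrho^{1/4}\sqrt t)$ is $O(\varrho^{-3/4})$, uniformly in $s\le t$. Note that $|B'|\sim\pi r^2\varrho t$.

On the first interval, (2.5) gives $\mathbb EZ_0\ge\mathbb EZ_{t/n}$. By Lemma 4.1, $u_{t/n}$ satisfies the hypotheses of Lemma 2.3, so $\mathbb EZ_{t/n}\ge\mathbb EZ_{\delta t}-o(1)$.

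Comparison with spatially constant solutions gives
$$u_{\delta t}\le\frac1{\kappa\mu(\delta t-t/n)},\qquad u_t\le\frac1{\varrho(1-\delta)t}.$$
The first bound shows that $U(\delta t)\lesssim1/\delta$, so Theorem 1.2 applies with $g=u_{\delta t}$ and $t'=(1-\delta)t$. The second shows that $U(t)\le\pi r^2/(1-\delta)+o(1)$. Therefore
$$\liminf_{t\to\infty}\mathbb P(R_t\ge\rho)\ge e^{-\lambda\pi r^2/(1-\delta)}-\delta.$$
Letting $\delta\to0$ completes the proof of Theorem 1.1. ∎
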